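# Which divide knots are hyperbolic?

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let D be the unit disc, and put

S³ = {(x,u) ∈ D×ℝ² : |x|²+|u|² = 1}, π(x,u) = x, τ(x,u) = (x,−u).

A *divide* P is a generic proper immersion of intervals and circles in D. Its link L(P) consists of the points (x,u) with x ∈ P and u tangent to P. We write δ(P) for the number of crossings. An *arc divide* consists of one interval, so its link is a knot.

**Previous results.** A'Campo [2] proved that the knot of the slalom divide of a rooted planar tree is hyperbolic unless its Dynkin diagram is A₂ₖ, E₆ or E₈. These knots are arborescent, and the hyperbolic arborescent links were classified by Bonahon and Siebenmann (see [7]). Dehornoy and Liechti [5] proved that a divide on a closed orbifold has pseudo-Anosov monodromy if all its regions have at least five sides. Furutani and Koda [8] presented the complements of prime divide links as Dehn fillings of explicit hyperbolic manifolds, which bounds their volumes from above. To my knowledge, no combinatorial characterization of the arc divides with hyperbolic knot was known. We give one.

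Two divides are *equivalent* if they are related by isotopies of D and *triangle moves*, which pass a strand over a crossing. A deformation by proper immersions gives an equivalence as long as the links remain embedded. Each equivalence class contains finitely many combinatorial types.

There are two exceptional families.

* For coprime 2 ≤ p < q, the *Lissajous divide* Λ(p,q) is the curve (cos pθ, cos qθ)/√2, 0 ≤ θ ≤ π. Its knot is the torus knot T(p,q) (see [9]).
* A *half-disc* is a part of D cut off by a properly embedded arc. Let C be an arc divide, and let D₀, D₁ be disjoint half-discs, each meeting C in a simple terminal arc. Replace the rest of C by m ≥ 1 close parallel copies, and complete these by arbitrary immersed arcs in D₀ and D₁. The result is a *band divide along C*. An arc divide P of this form is a *satellite divide* if 0 < δ(C) < δ(P). This generalizes A'Campo's connected sums and cables [1, 3].

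**Theorem 1.** *Let P be any arc divide with δ(P) > 0.*

1. *L(P) is the torus knot T(p,q) if and only if P is equivalent to Λ(p,q) or its reflection.*
2. *L(P) is a satellite knot if and only if P is equivalent to a satellite divide.*
3. *L(P) is hyperbolic if and only if neither of these occurs.*

Thus the classification in [2] is extended from slalom divides to all divide knots. If no triangle move is available, the answer can be read from the picture.

**Corollary 2.** *If no inner region of P is an embedded triangle, then L(P) is hyperbolic unless P itself is a satellite divide or, up to isotopy and reflection, some Λ(2,q).*

Part 1 also applies to singularities. Fomin, Pylyavskyy, Shustin and Thurston conjectured that two real morsifications have mutation equivalent quivers exactly when the singularities have the same complex topological type [6, Conjecture 5.5]. They proved this for simple singularities. Casals [4] proved that the mutation class determines the type for irreducible singularities with *malleable* divides, meaning divides equivalent to scannable ones.

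**Corollary 3.** *That conjecture holds for all morsifications of irreducible singularities with one Puiseux pair.*

For the proof, we isotope an essential torus so that its apparent contour in D is tangent to the direction u. The quotient of its solid torus by the fibres of π is then a family of trees. We collapse this family to a curve and realize each collapse by triangle moves.

## 2. Background and the main technical result

The *axis* is the fixed circle {u = 0} of τ. Off the axis we regard u as a direction. Besides Thurston's hyperbolization theorem and the JSJ decomposition, we use the following facts.

**(F1)** The link of a connected divide, circles allowed, is fibred [1]. Colour the regions as a chessboard. The vectors based on P and pointing to the black side form a page F, and τF is another page. The two are made disjoint by rounding them off at the crossings (see [5, §2]). The pages are plumbings of positive Hopf bands [10]. An arc divide has genus δ(P). Counting intersections with a page gives lk(L(P),L(Q)) = |P∩Q|.

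**(F2)** Disjoint essential tori in a fibred link exterior can be made transverse to the pages. They are then the suspension of a multicurve, which they determine up to isotopy.

**(F3)** (Reeb stability.) Suppose a compact connected 3-manifold has a cooriented codimension-one foliation, transverse to the boundary, with a disc leaf. Then the foliation is a disc bundle over the circle. This also holds for C⁰ foliations.

**(F4)** An involution of a compact orientable Seifert manifold with nonempty boundary and hyperbolic base preserves a Seifert fibration [11].

Call an essential torus *admissible* if the curves in (F2) are knotted in S³. For example, suppose the whole link lies in a knotted solid torus bounded by T. Then these curves are longitudes, so T is admissible.

**Theorem 4.** *Let P be a connected divide all of whose branches are intervals. Let T be an admissible torus with τT isotopic to T in the link exterior. Suppose that each component of L(P) lies in a solid torus bounded by T.*

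*After an isotopy of T, one such solid torus V⁺ is τ-invariant and has the following property. The branches whose knots lie in V⁺ can be deformed, keeping their link embedded in V⁺, into a band divide along an arc divide C. Moreover L(C) is a core of V⁺, and π⁻¹(D₀∪D₁) ⊂ V⁺.*

Sections 3–5 prove Theorem 4.

## 3. Adapted tori

In local coordinates (s,ρ) on D, write σ = dρ/ds for the slope of a direction. A surface in S³ is *adapted* if locally it has one of the following forms.

* A *sheet*: the graph of a direction field.
* A *fold*: ρ = σ²k(s,σ) with k > 0.
* A *cusp*: ρ = σs − σ³.
* An *apex*, at a point of the axis: the parameter (φ,ψ) is sent to the base point (a−φ², b−ψ²) with direction −(φ,ψ). The projection is a wedge that touches ∂D at its vertex.

The *caustic* is the set of singular values of π on the surface. We require it to be in general position, both with itself and with P. The important property is that the direction u at a fold is tangent to the caustic.

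**Lemma 5.** *Let 𝒯 be a union of disjoint admissible tori, parallel copies allowed, with τ𝒯 isotopic to 𝒯. Then 𝒯 is isotopic to a τ-invariant adapted surface whose pieces over the regions of P are discs.*

*Proof.* **The trace over P.** At a crossing, the tangent directions of P cut the fibre of π into four *quarter arcs*. For a region f with a corner there, two of these point into that corner or the opposite one. Call these two *inner* and the other two *outer*.

Let In(f) be the set of vectors based on the edges of f and pointing into f. The page F is the union of the In(f) for black f, glued along outer arcs. The page τF is the corresponding union for white f.

The part of S³ over f is a product with ends In(f) and τIn(f). Hence τ induces an involution c_f of In(f).

* If f is an inner region, round its corners and identify it with a round disc. The product lines are the oriented chords, and c_f reverses them. So In(f)/c_f is the Möbius band of unoriented chords.
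* If f meets ∂D, the part over f is a ball on which τ is a half-turn. So In(f)/c_f is a disc with a mirror side.

Apart from the mirror, the boundary of the quotient consists of outer arcs, one for each corner, alternating with the edges of f. The c_f combine to involutions c of F and c′ of τF. (These are the antitwists of [5]; the chord picture goes back to Birkhoff.)

Let Γ ⊂ F be the multicurve given by (F2). By hypothesis, Γ is c-invariant and τΓ is c′-invariant, up to isotopy. For either involution, geodesics in an invariant metric give an invariant representative, and bigons with the outer arcs can be removed equivariantly.

Put Γ in minimal position with all quarter arcs. By uniqueness of minimal position, the resulting system in each In(f) is isotopic to a c_f-invariant one. In particular, opposite quarter arcs carry equally many points, which we place antipodally.

Thus 𝒯 is isotopic to a surface with trace Γ∪τΓ over P and with product pieces over the regions. No component of Γ or τΓ is the core of an annulus In(f), since that core is unknotted. So the pieces are discs, and their boundaries determine them up to isotopy. It remains to construct adapted discs with these boundaries. We work with unoriented directions, which ensures τ-invariance.

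**Near P.** Over an edge, each arc of the trace can be drawn in one of two ways. Either it is the graph of a line field transverse to the edge, or it is a *U-turn*. A U-turn joins two quarter arcs at the same crossing v and passes around the direction of the other branch at v.

Thicken the graphs to sheets. Thicken each U-turn to a fold whose caustic crosses the edge parallel to the other branch, with its two sheets on the side facing v.

**Over a region f.** The discs correspond to arcs in In(f)/c_f. The boundary of a disc meets the outer arcs only at the ends of its arc. There are four types.

(a) *The arc cuts off a path of edges.* The disc boundary consists of two graphs over this path, one on each side of the tangent direction, joined by U-turns at both ends. Join the two caustic segments by a smooth curve in f parallel to the path. Extend both sheets to this curve and join them there by a fold.

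(b) *The arc is essential in the Möbius band and joins distinct corners.* The disc boundary is a graph over ∂f. Extend it as a sheet over a collar.

(c) *The arc is essential and has both ends at one corner v.* The boundary is a graph except near v. There it has three sheets, and the middle one is joined to the other two by U-turns, one over each edge. Bend the two caustics until they meet in a cusp. Beyond the cusp a single sheet remains.

(d) *The arc joins a corner v to the mirror.* The boundary consists of two U-turns at v. Fill it with an apex, stretching the wedge to reach ∂D.

Disjoint arcs give disjoint surfaces. To see this, treat the arcs of type (a) innermost first, with caustics successively farther from the edges. The two sheets being joined are then always neighbours in the fibre.

No arc of type (a) passes a corner where an arc of type (c) or (d) ends, and those of type (a) that end there have the innermost U-turns. Arcs of type (c), or of type (d), at the same corner are parallel. The order of their U-turns over one edge is the reverse of the order over the other, so their wedges can be placed side by side.

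Finally, over the inner boundary of the collar of an inner region, only disjoint graphs remain. They are meridians of the solid torus over f, so they extend to disjoint sheets over the rest of f. ∎

An adapted torus carries a nowhere zero vector field Y such that, away from the apexes, dπ(Y) makes an arbitrarily small angle with u. Such fields exist in each local model (take ∂_φ+∂_ψ at an apex), and a partition of unity glues them.

**Lemma 6.** *For each torus of Lemma 5 there is a circle divide Q that meets P and has an oriented lift arbitrarily close to that torus.*

*Proof.* Take a recurrent orbit of Y. By Poincaré–Bendixson it cannot stay in a disc piece, so its projection crosses P. Close up a long segment containing such a crossing, changing its direction only slightly. Perturb it off the apexes and into general position, and project it to D. ∎

## 4. Slicing the solid torus

Assume the hypotheses of Theorem 4. Apply Lemma 5 to three parallel copies of T, and Lemma 6 to the middle one. The curve Q meets some branch P₁. Let V be the solid torus containing L(P₁) and bounded by the copy on that side. From now on T denotes ∂V.

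Then V is τ-invariant and misses L(Q). Let V⁺ be V together with a thin invariant outer collar that misses L(P).

The involution τ preserves the orientation of T. It also reverses the linking number with L(P), which is a nonzero class on T. So τ is the elliptic involution of T, and there are exactly four apexes.

Let H ⊂ D be the closure of the union of those components of D−π(T) whose fibres lie in V. Its frontier consists of caustic arcs, with convex corners at double points of the caustic.

For x ∉ H, call the components of V∩π⁻¹(x) *cones*, and the complementary arcs of the fibre *gaps*. By τ-invariance, each cone has length less than π.

**Lemma 7.** *There is a meridian disc Δ of V, disjoint from τΔ, that is a union of cones. Locally it lies over smooth curves in D transverse to those cones.*

*Proof.* Let F_Q be the page of Q. Since V misses L(Q), the surface F_Q∩V is a union of whole cones, transverse to Q. At a crossing of Q each cone lies in one quarter arc, so rounding off preserves this description.

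The field Y is transverse to the curves F_Q∩T. They are therefore essential in T.

We have lk(L(P₁),L(Q)) ≠ 0, so the core of V has nonzero linking number with L(Q). Thus F_Q∩T is homologically nonzero in T. It bounds in V, so its curves are meridians.

These curves are null-homotopic in the complement of L(Q), so they bound discs in F_Q. An innermost such disc lies in V, because a meridian is not null-homologous outside V. Take this disc for Δ. Its image τΔ lies in a different page. ∎

**Lemma 8.** *H consists of two half-discs H₀, H₁. There is a continuous map t: V → ℝ/2ℤ with the following properties.*

* *t∘τ = −t, and t = i on π⁻¹(Hᵢ).*
* *Near each cone, t is a smooth function of the base point, and dt is positive on the cone.*
* *After each ball π⁻¹(Hᵢ) is flattened to a disc, t is a fibration by meridian discs.*

*Proof.* We first define a local function t near the frontier of H. Along a smooth side, let ρ be a defining function, positive outside H. Near an apex use the wedge coordinate. Put t = ρ on cones pointing away from H, and t = −ρ on cones pointing towards H.

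At a corner choose coordinates with H = {x₁ ≤ 0, x₂ ≤ 0}. Over the opposite quadrant there are four cones, one in each quadrant of directions. On the cone with signs (ε₁,ε₂), take a function t that is homogeneous of degree one and satisfies:

* t = ε₁x₁ near x₂ = 0, and t = ε₂x₂ near x₁ = 0;
* ε₁∂₁t and ε₂∂₂t are nonnegative and not both zero.

Up to sign, smoothings of max(x₁,x₂) and of median(x₁, 2x₁−2x₂, −x₂) will do.

Every cone admits a covector that is positive on it. A partition of unity therefore gives a 1-form ω on V−π⁻¹(H) which, near each cone, is pulled back from D and is positive on that cone. We can arrange that ω = dt near the frontier, that ω vanishes along Δ and τΔ, and that τ*ω = −ω.

Being locally pulled back from a surface, ω is integrable. Its leaves are transverse to T because T is adapted.

Over each component of the frontier of H lies a sphere or a torus. The tangent directions of the frontier, together with the outer arcs at its corners, divide this surface into an incoming half and an outgoing half. Discard the part of V over the interior of H and glue the two halves together, fixing their common boundary.

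The result is a compact connected manifold V̄ with boundary T. The levels of the local function t extend the foliation across the glued surfaces. It has the disc leaf Δ, so it is a disc bundle by (F3).

Suppose the frontier of H contained a circle. A nearby leaf would contain a closed curve crossing some cone exactly once. This is impossible in a disc, where a properly embedded arc separates.

So the frontier consists of two arcs joining the four apexes. We call them the *mouths*. Hence H is either two half-discs or a strip between the mouths. A strip would disconnect π(T), so H is two half-discs, and V̄ is V with two balls flattened.

The involution τ reverses the circle of leaves, so exactly two leaves are invariant. Each contains a fixed point of τ and hence one of the flattened balls. Parametrize the circle of leaves accordingly. ∎

## 5. Collapsing

### The family of trees

Let B be the quotient of V in which each cone is collapsed to a point and each ball π⁻¹(Hᵢ) is collapsed to a point oᵢ. When speaking of time we pass to the cover on which t is real. We write o for any lift of o₀ or o₁. All choices will be equivariant under τ and the deck group.

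Each slice B_t is a finite tree. Indeed, apart from a possible flattened ball, it is the leaf space of a disc foliated by arcs, with finitely many tangencies to the boundary.

The only fixed points of τ in B are o₀ and o₁. So at an integer time, the branches of B_t at o are exchanged in pairs.

Put K = L(P)∩V, ignoring any component contained in one of the balls. The image of K lifts to m *strands*, each meeting every slice once. We have m ≥ 1 because T is incompressible. Every component of K meets the axis, so every strand passes through o at arbitrarily large times.

**Lemma 9.** *The strands cannot be partitioned into two nonempty sets whose convex hulls in B_t are disjoint for all large t.*

*Proof.* Let S, S′ be such sets, with |S′| ≥ m/2. Choose a large time at which a strand of S is at o. Then S′ lies in a single branch at o. The symmetric branch contains equally many strands, so m ≥ 2|S′|+1. This is a contradiction. ∎

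Let B⁰ be the union of the convex hulls of the strands in the slices. Cut B along the images of K and of the folds. Each piece is an open surface immersed in D by π.

A point of a piece divides its slice in two, and the induced partition of the strands is locally constant. So each piece lies either inside B⁰ or outside it. The set B⁰ is compact, since being separated from all strands by a point of a piece is an open condition.

Call a curve *causal* if its tangent directions lie in the corresponding cones. Strands and folds are causal when oriented by increasing t.

Call a fold a *gap fold* if the short arc between its two sheets is a gap, and a *tip fold* otherwise. A tip fold consists of leaves of the trees and misses K. So no piece of B⁰ has a side on a tip fold.

**Lemma 10.** *After finitely many further cuts along causal arcs, every piece of B⁰ is a cell in the following sense.*

* *Its slices are single intervals, for t in a bounded open interval called its life.*
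* *Its completion is an immersed polygon with convex corners, over which its cones extend continuously.*
* *Its boundary consists of two causal walls. At each end these either meet or are joined by a base, which is a segment of a mouth.*

*Proof.* Away from cusps, a cone contains at most two fold points, and their caustics are transverse. A nearby cone is determined by its two end sheets. It exists over an intersection of half-planes bounded by these caustics. The same holds along the mouths. Cutting along K preserves convexity, so reflex corners occur only at cusps.

At a cusp, a gap fold meets a tip fold. The thin piece between them is outside B⁰, and the rest is a disc slit along the gap fold. Through each cusp in B⁰, cut along an arc directed into the interiors of the cones. Continue it in both directions until it meets the existing graph or a mouth transversally.

This happens in bounded time. Otherwise the arc would separate the strands for all large positive or negative times, contradicting Lemma 9 or its image under τ.

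All corners are now convex. The function t has no critical point in a piece, and it is strictly monotone on each side other than a base. Thus slice intervals can neither split nor merge. Each piece is a cell or an annulus, and Lemma 9 excludes annuli. ∎

We will need one detail of the cusp model. By symmetry, assume the gap fold is σ = −√(s/3), s > 0. Then the cut has negative slope. The corner on the two-sheeted side of the gap fold lies between that fold and the half s < 0 of the cut. So this corner is in the middle of a wall, rather than at an end of its cell.

Consider compact invariant subcomplexes B′ ⊂ B⁰ whose slices are nonempty subtrees. A cell E of B′ is *free* if one of its walls consists of leaves of the slices of B′ throughout the life of E.

The interior of this *free wall* misses o, because the branches at o come in pairs. Also E ≠ τE, since an involution of an open disc has a fixed point. Removing E, τE and the interiors of their free walls gives another subcomplex of the same kind.

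**Lemma 11.** *If B′ contains a cell, it contains a free cell.*

*Proof.* Suppose not. Choose a cell E₁ that is outermost in some generic slice. Its outer side is empty at that time and nonempty at some other time of its life. After applying τ if necessary, we may take that other time to be later.

So some cell is born on the outer side of E₁, strictly within the life of E₁. Choose such a cell E₂ that is outermost just after its birth. Since E₂ is not free, we can repeat the argument and obtain E₃, E₄, and so on.

The birth times increase strictly. There are finitely many cells modulo translation, so the birth times tend to infinity, and the lives cover a half-line.

Let S_j be the set of strands on the outer side of E_j in B. It is nonempty and proper because E_j ⊂ B⁰. Moreover S_{j+1} ⊂ S_j. These sets stabilize, contradicting Lemma 9. ∎

### Realizing a collapse

We use the following elementary squeezing construction. Let R be an immersed rectangle in D. Let 𝒰 be an open set of directions over R, with interval fibres whose closures have length less than π. Assume that 𝒰 ⊔ τ𝒰 embeds in S³, that the top and bottom of R are tangent to directions in 𝒰, and that the ends are transverse to 𝒰.

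By convexity of the fibres, there is a vector field in 𝒰 tangent to the top and bottom. There is also a line field avoiding ±𝒰 and tangent to the ends. By Poincaré–Bendixson, these define coordinates (s,y) ∈ [0,1]² with ∂_s ∈ 𝒰 and ∂_y ∉ ±𝒰.

Let g_λ(y) = y for y ≤ λ. Let its derivative decrease from 1 to ε on [λ,λ+ε], and equal ε afterwards. The *squeeze* is the isotopy

(s,y) ↦ (s, g_λ(y)), with λ decreasing from 1 to 0.

It multiplies each slope by a factor in (0,1]. Moreover, either it moves the base point by at most ε, or the factor equals ε. So for small ε it keeps any given compact subset of 𝒰 inside 𝒰.

The squeeze acts injectively on directions and is the identity to infinite order along the bottom. At the end, all of R lies within y ≤ 2ε. Applying it to the part of a link in 𝒰∪τ𝒰 therefore creates no tangencies.

Write N(B′) for the preimage of B′ in V. Say that B′ *carries* if, for every neighbourhood U of N(B′), the branches lying in V can be deformed until their link lies in U, the link staying embedded in V⁺ throughout. Clearly B⁰ carries.

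**Lemma 12.** *If B′ carries, so does the complex B″ obtained by removing a free cell E and its image τE.*

*Proof.* Fix an invariant neighbourhood U of N(B″). Let γ be the free wall. Let η be the rest of the boundary of E, oriented from the first point of γ to the last. All cones over η lie in N(B″).

For a cone b, let b̂ be the open arc obtained by extending b to the midpoints of the two adjacent gaps. Over each base point these arcs are pairwise disjoint.

*A barrier.* We claim there is a smooth arc β in E, arbitrarily close to η and with its ends on γ, whose direction at each b lies in b̂ and close to b. Follow each side of η by a nearly parallel curve, as follows.

* Along K or a cut, the direction of the side is interior to the cone. Any sufficiently close parallel works.
* The same holds along a gap fold when E lies on the side without the two sheets. Near a cusp the direction may approach an end of the cone. The adjacent gap then has width bounded below, so a close parallel still works.
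* Along a base, or on the two-sheeted side of a gap fold, use the fold coordinates. The two sheets have slopes ±√(ρ/k(s,0))+O(ρ). So the midpoint of the gap has slope O(ρ). For M large and ε small, one of the curves ρ = εe^{±Ms} has its direction on E's side of that midpoint.

In the last case the side may end at a cusp. By the remark after Lemma 10, the adjoining cut then also belongs to η. Choose the parallel to the cut first. It meets the fold at a regular point, so we need only a compact part of the fold that contains no cusp.

The corners are convex, so consecutive parallels cross. Round off these crossings. The directions stay in b̂, because b̂ is an interval of length at most π. This proves the claim.

*A rectangle.* Let E* be the compact part of E∪γ cut off by β. Choose a direction field on E* that is tangent to β and lies in the cones, except in a thin strip along β where it lies in the arcs b̂. Let J(b) be the interval spanned by b and this direction.

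The union Z of the J(b) is compact. Since the arcs b̂ are disjoint, Z ⊔ τZ embeds in S³, and Z meets N(B′) only in the cones over E*. If β is close enough to η, then Z lies in the interior of V⁺. Moreover U then contains the intervals J(b) over β, and the closure of the part of N(B′) not over E*∪τE*.

Extend the immersion of E* slightly, and thicken Z to an open set 𝒰 ⊂ V⁺ with interval fibres. For a small thickening, 𝒰 ⊔ τ𝒰 still embeds. Because γ is free, 𝒰 meets N(B′) only over E∪γ.

Prolong β slightly beyond γ at both ends. Draw a smooth curve just outside γ, with directions in 𝒰, which turns at each end to run parallel to the prolonged β. These two curves and two short transversals bound a rectangle R ⊃ E* with bottom β. Over the top and the ends of R, the set 𝒰 misses N(B′).

*The deformation.* Since B′ carries, first move the link very close to N(B′). Its part in 𝒰 over R is then compact and leaves R only through the bottom. Apply the squeeze to this part and its τ-image, leaving the rest fixed. The link stays embedded in V⁺ and ends in U. ∎

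### Proof of Theorem 4

By Lemmas 11 and 12, some complex without cells carries. Its slices are points. Over 0 < t < 1 it is a piecewise smooth causal path κ from one mouth to the other.

Enlarge H₀, H₁ slightly to half-discs D₀, D₁ with π⁻¹(Dᵢ) ⊂ V⁺. Choose them so that they meet κ only in terminal segments, and so that their frontiers follow levels of t near κ.

Thicken the cones over the rest of κ to a set 𝒰. Smooth approximations of κ on its two sides bound a rectangle R as above, with ends on the frontiers of the Dᵢ.

Move the link close to the preimage of κ∪τκ∪{o₀,o₁}. Outside D₀∪D₁, the moving branches are now graphs running the length of R. Squeeze them, extending the motion of the ends by isotopies of D₀ and D₁. They become C¹-close to the bottom of R, which we may take to be generic. Slide their mutual crossings along R into D₀.

Let C be the bottom of R, extended by simple arcs across D₀ and D₁. We have obtained a band divide along C.

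Up to isotopy in V⁺, the knot L(C) crosses each ball π⁻¹(Hᵢ) in one unknotted arc, from the incoming to the outgoing hemisphere. Elsewhere it is a section of the disc fibration of Lemma 8. It is therefore a core of V⁺. ∎

## 6. Proof of Theorem 1

The link of a band divide along C lies in the solid torus formed by π⁻¹(D₀∪D₁) and a thin neighbourhood of L(C). This solid torus has core L(C). A branch that runs k times along the band has winding number k in it. That branch has k²δ(C) self-crossings, plus those in D₀∪D₁.

### Satellite knots

Let P be a satellite divide along C. By (F1), L(C) is knotted and has smaller genus than L(P). So L(P) lies in a knotted solid torus with nonzero winding number and is not its core. Hence it is a satellite.

Conversely, suppose L(P) is a satellite. Let T be a JSJ torus bounding the JSJ piece adjacent to the knot. It bounds a solid torus containing L(P) on one side and a nontrivial knot exterior X on the other. In particular, it is admissible.

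We claim that τT is isotopic to T. Otherwise it is isotopic to another boundary torus of the same JSJ piece. Apply Lemma 5 to two parallel copies of each of these tori. We may then assume that X and τX are disjoint and that the interior of X contains an adapted torus. Lemma 6 gives a circle divide Q whose link has one component in X and the other in τX.

The boundary of the complement of X∪τX must compress in that complement, since S³ contains no incompressible torus. Compressing gives a sphere separating X from τX. So L(Q) is split. This is impossible, because L(Q) is fibred.

Theorem 4 now shows that P is equivalent to a band divide along some C, with L(C) a core of V⁺. This core is knotted, so δ(C) > 0.

If δ(P) = δ(C), the band has one strand and there are no crossings in D₀∪D₁. Then L(P) is a core of V⁺ and T is boundary-parallel, a contradiction. So δ(C) < δ(P), which proves part 2.

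### Torus knots

One direction is known. For the other, suppose L(P) is the torus knot T(p,q), necessarily positive by (F1). Then 2δ(P) = (p−1)(q−1). We apply Theorem 4 twice.

**Step 1: realizing an exceptional fibre.** Take two nearby copies P₁, P₂ of P. Let them cross twice near each crossing of P, and p+q−1 further times. Their knots K₁, K₂ are parallel with linking number pq. So they are two regular fibres of the (p,q) Seifert fibration of S³.

By (F4), we may take the fibration of their exterior to be τ-invariant. The base is a sphere with two holes and two cone points of different orders. Since τ reverses the fibres, it acts on the base as a reflection. The mirror passes through both holes and both cone points.

Choose a cone point adjacent along the mirror to the hole of K₁, and surround the two by an invariant curve. The preimage of this curve is an invariant essential Heegaard torus separating K₁ from K₂.

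Its intersection with a page is homologous to ±K₁ on one side and to ±K₂ on the other. It therefore has slope (p,±q), and the torus is admissible.

Apply Theorem 4. After renumbering, V⁺ contains K₁. We obtain an arc divide C such that L(C) is an exceptional fibre in the complement of K₂. As L(C) is unknotted, δ(C) = 0. By an isotopy of D, we may take C to be the horizontal diameter.

**Step 2: a parallel Lissajous divide.** Let a be the order of this exceptional fibre, and write {a,b} = {p,q}. Take r²+ε² = 1 with ε small. Consider the torus parametrized by (φ,ψ) with

base point (r cos φ, ε cos ψ) and direction (−ar sin φ, −bε sin ψ).

It bounds a thin invariant neighbourhood N of L(C). On ∂N, the regular fibres have the slope of the lines with direction (a,b).

Exactly two of these lines pass through fixed points of τ. They are the knots of the two Lissajous divides inscribed in the rectangle [−r,r]×[−ε,ε]. Any invariant simple closed curve of this slope is equivariantly isotopic to one of them. Indeed, its quotient is an arc in a sphere with four marked points, and such an arc is determined by its slope and its endpoints.

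The exterior of K₂∪N fibres over an annulus with one cone point. By (F4), τ acts on this annulus as a reflection fixing two spanning arcs. One of these arcs misses the cone point. Over it lies an invariant annulus joining K₂ to an invariant curve on ∂N.

We conclude that K₂ cobounds an invariant annulus with the knot K₀ of one of the two Lissajous divides. Call that divide P₀.

**Step 3: comparing the divides.** The divide P₀∪P₂ is connected, since lk(K₀,K₂) ≠ 0. An invariant neighbourhood of the annulus is a knotted solid torus in which both K₀ and K₂ are cores. Its boundary is essential and admissible.

By Theorem 4, P₀∪P₂ is equivalent to a band divide along some C′, with L(C′) isotopic to T(p,q). Each branch has winding number one, so it runs once along the band.

By the genus formula, δ(P₀) = δ(C′) = δ(P₂). So neither branch has a self-crossing in the half-discs. Forgetting the other branch, each of P₀ and P₂ is therefore equivalent to C′. Thus P is equivalent to P₀, which is Λ(p,q) up to isotopy and reflection. This proves part 1.

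Since δ(P) > 0, the knot L(P) is nontrivial. Part 3 now follows from Thurston's hyperbolization theorem. ∎

### The corollaries

*Proof of Corollary 2.* No triangle move applies to P, so its equivalence class is its isotopy class. For p ≥ 3, view Λ(p,q) as the diagonal billiard path in a q×p rectangle starting at the origin. It has a triangular region with crossings (1,1), (2,2) and (3,1). So among Lissajous divides only Λ(2,q) can occur. ∎

*Proof of Corollary 3.* The divide of such a morsification is an arc divide, and its knot is the link of the singularity [3]. This is a torus knot. By Theorem 1, the divide is equivalent to Λ(p,q) up to reflection.

Triangle moves preserve the mutation class of the quiver [6]. Reflection does not change the quiver, which is defined up to reversing all arrows. So the topological type determines the mutation class.

Lissajous divides are scannable [6], so all these divides are malleable. The converse therefore follows from Casals' theorem [4]. ∎
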